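\documentclass[english,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\swapnumbers

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{question}[subsubsection]{Question}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\hc{h$^{\mathrm{coars}}$}
\def\hmix{h$^{\mathrm{mix}}$}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\trdeg}{trdeg}

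\title[The Hensel minimality hierarchy]{Hensel minimality: the hierarchy has exactly two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel minimality is a hierarchy of tameness conditions on valued fields, called $\ell$-h-minimality for $0\leq\ell\leq\omega$. Vermeulen characterized the level $\ell\geq1$ by a property of definable functions in $\ell$ variables, and asked which levels are distinct. We prove that $1$-h-minimality implies $\omega$-h-minimality, also in mixed characteristic, so that functions of one variable suffice at every positive level. We then construct a $0$-h-minimal field which is not $1$-h-minimal. In equicharacteristic zero we also give an analytic criterion for $0$-h-minimality, show that it survives coarsening, and show that it implies $\omega$-h-minimality when the valuation has rank one.
\end{abstract}

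\maketitle

\section{Introduction}

In an o-minimal structure, a condition on definable subsets of the line controls the geometry of definable sets in all dimensions. Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR} found a counterpart for valued fields of equicharacteristic zero, called Hensel minimality, which was carried over to mixed characteristic in \cite{CHRV}. It yields cell decomposition, a Jacobian property and Taylor approximation, and it covers Henselian fields with analytic structure as well as power-bounded $T$-convex fields.

The definition asks that a definable subset of the field be prepared, up to a precision $\lambda$, by a finite set. The subset may involve $\ell$ parameters from the leading term structure $\RV_\lambda$, on which the finite set may not depend. This gives one notion, $\ell$-h-minimality, for each $0\leq\ell\leq\omega$. Most of the geometry in \cite{CHR} needs $\ell=1$, while some resplendency results need $\ell=\omega$. For $T$-convex and V-minimal fields, $1$-h-minimality was obtained in \cite{CHR}, and $\omega$-h-minimality was left open.

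The closest earlier work is by Vermeulen \cite{V}. Extending the case $\ell=1$ from \cite[Thm.\,2.9.1]{CHR}, he proved that $\ell$-h-minimality is equivalent to a property (T$\ell$, D) of definable functions $K^\ell\to K$, and he developed $\ell$-dimensional geometry under this hypothesis. He asked whether any two levels of the hierarchy coincide \cite[Sec.\,6]{V}. Their equivalence is still recorded as unknown in \cite[Sec.\,2.3]{GHM}. In this article we determine all implications between the levels.

\subsection{Main results}
Our first result, Theorem~\ref{thm:main}, is that $1$-h-minimality implies $\omega$-h-minimality. Thus the one-variable criterion (T1, D) implies (T$\ell$, D) for every $\ell$, and the higher-dimensional results of \cite{V} hold in every dimension in every $1$-h-minimal theory. The same collapse occurs in mixed characteristic. The proof is short. It uses a form of curve selection, much as curve selection is used in real geometry to prove gradient inequalities.

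Our second result, Theorem~\ref{thm:example}, is that the collapse stops there: some $0$-h-minimal theory is not $1$-h-minimal. The example is a field of iterated power series with an exponential function $E$, whose difference quotients are close to $E$ at one scale and close to $2E$ at a smaller scale. The proof rests on Ax's theorem \cite{Ax} and on the description of definable closure due to Wilkie and Jones \cite{W,JW}. The use of derivations to study non-singular exponential systems follows Kirby \cite{Kirby}; see also \cite{BG} for such systems in restricted exponential fields. A related construction is Johnson's weakly o-minimal field without generic differentiability \cite{J}, which uses the methods of \cite{JW} for a real power function.

Finally, we show that a change of slope with the scale is all that can go wrong. In a $0$-h-minimal theory, the leading term of a difference quotient depends piecewise only on the distance between the two points, and takes finitely many values on each piece. This gives an analytic criterion for $0$-h-minimality and its preservation under coarsening, answering two more questions from \cite[Sec.\,6]{V}. It also shows that a change of slope forces a definable convex subgroup in the value group. Hence all levels agree in rank one, and the rank two of our example is the least possible.

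\subsection{Outline}
Section~\ref{sec:collapse} contains the definitions and the passage from $\ell=1$ to $\ell=\omega$. Section~\ref{sec:zero} treats functions in $0$-h-minimal theories. The example is constructed in Section~\ref{sec:example}, which does not depend on Section~\ref{sec:zero}. Section~\ref{sec:questions} lists some questions that remain.

\section{From $1$-h-minimality to $\omega$-h-minimality}\label{sec:collapse}

\subsection{Definitions and setting}
Except in Corollary~\ref{cor:mixed}, $\cT$ is a theory of non-trivially valued fields of equicharacteristic zero, in a language $\cL$ containing that of valued fields. For a model $K$ we write $\cO_K$ for the valuation ring, $\cM_K$ for its maximal ideal, and $|\cdot|\colon K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$ for the valuation, in multiplicative notation. A \emph{ball} is an infinite proper subset of $K$ which, together with any $x\neq y$, contains
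\[
B(x,y)=\{z\in K\mid |z-x|\leq|y-x|\}.
\]
Open and closed balls of radius $r$ are denoted by $B_{<r}(x)$ and $B_{\leq r}(x)$.

For a proper non-zero ideal $I$ of $\cO_K$, let $\rv_I\colon K\to\RV_I=K^\times/(1+I)\cup\{0\}$ be the natural map. A set $X\subset K$ is \emph{$I$-prepared} by a finite set $C$ if membership of $x$ in $X$ depends only on $(\rv_I(x-c))_{c\in C}$. When $I=B_{<\lambda}(0)$ we write $\lambda$ in place of $I$, and we put $\rv=\rv_1$, $\RV=\RV_1$. For $x\neq y$, one has $\rv(x-c)=\rv(y-c)$ exactly when $c\notin B(x,y)$. Every maximal ball disjoint from a finite non-empty set $C$ has the form $c+\rv^{-1}(\xi)$ with $c\in C$ and $\xi\ne0$.

\begin{defn}[{\cite[Def.\,2.3.3]{CHR}}]
Let $0\leq\ell\leq\omega$. The theory $\cT$ is \emph{$\ell$-h-minimal} if for every model $K$, every $\lambda\leq1$ in $\Gamma_K^\times$, every $A\subset K$ and every $A'\subset\RV_\lambda$ with $\#A'\leq\ell$, each $(A\cup\RV\cup A')$-definable subset of $K$ is $\lambda$-prepared by a finite $A$-definable set.
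\end{defn}

For $f\colon K\to K$ and $x\neq y$, put $\Delta f(x,y)=(f(x)-f(y))/(x-y)$. Consider the following conditions, imposed on all models $K$, all $A\subset K\cup\RV$ and all $A$-definable $f\colon K\to K$.
\begin{itemize}
\item[(T1$'$)] There is a finite $A$-definable set $C$ such that $|\Delta f|$ is constant on each ball disjoint from $C$.
\item[(D)] Only finitely many fibres of $f$ are infinite.
\end{itemize}
Together they are equivalent to $1$-h-minimality \cite[Thm.\,2.9.1]{CHR}. Vermeulen's condition (T$\ell$) asks that a definable function $K^\ell\to K$ send the twisted boxes of a suitable decomposition to open balls or points, and that shrinking a box by $\lambda$ shrink its image by $\lambda$ \cite[Def.\,2.2.2]{V}. We use it only through his theorem that (T$\ell$, D) is equivalent to $\ell$-h-minimality for finite $\ell\geq1$ \cite[Thm.\,2.2.3]{V}.

Preparation descends to elementary substructures, so in proofs we take $K$ to be $\kappa$-saturated for a large $\kappa$. Sets of size less than $\kappa$ are \emph{small}. From now on $A$ is a small subset of $K$ unless stated otherwise, and $\cl(A)=\acl(A)\cap K$. We write $Ax$ for $A\cup\{x\}$. If $\cT$ is $0$-h-minimal, we have the following facts from \cite[Lem.\,2.5.2, Lem.\,2.5.3, Prop.\,2.6.2, Cor.\,2.6.10]{CHR}.
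\begin{itemize}
\item[(F1)] An $(A\cup\RV)$-definable map $K\to\RV$ is constant on each ball disjoint from some finite $A$-definable set. All elements of a ball disjoint from $\cl(A)$ have the same type over $A\cup\RV$.
\item[(F2)] $\cl(A)=K\cap\acl(A\cup\RV)=K\cap\dcl(A\cup\RV)$. So the elements of $\cl(Ax)$ are the values $f(x)$ of the $(A\cup\RV)$-definable functions $f\colon K\to K$.
\item[(F3)] An infinite definable subset of $K$ contains a ball.
\end{itemize}

\subsection{The equivalence}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\cT$ is $1$-h-minimal.
\item $\cT$ is $\omega$-h-minimal.
\item $\cT$ satisfies \textup{(T$\ell$, D)} for some $\ell\geq1$.
\item $\cT$ satisfies \textup{(T$\ell$, D)} for every $\ell\geq1$.
\item For every model $K$, every $A\subset K$ and every proper non-zero ideal $I$ of $\cO_K$ which is definable over $\RV$, each $(A\cup\RV\cup\RV_I)$-definable subset of $K$ is $I$-prepared by a finite $A$-definable set.
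\end{enumerate}
\end{thm}
\begin{proof}
Taking $I=B_{<\lambda}(0)$ shows that (5) implies (2). The implications $(2)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1)$ follow from \cite[Thm.\,2.2.3]{V}. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:star} below show that (1) implies (5).
\end{proof}

\subsection{Curve selection}
In this subsection and the next, $\cT$ is $0$-h-minimal. The first lemma is known under $1$-h-minimality \cite[Lem.\,2.8.1, Lem.\,5.3.5]{CHR}. We include a proof because we need it for $\ell=0$.

\begin{lem}\label{lem:exchange}
If $f\colon K\to K$ is $(A\cup\RV)$-definable and $y\notin\cl(A)$, then $f^{-1}(y)$ is finite. Consequently \textup{(D)} holds, and $\cl$ has the exchange property.
\end{lem}
\begin{proof}
Suppose that $f^{-1}(y)$ is infinite. Preparing it and using (F2), we find $\xi\in\RV\setminus\{0\}$ and an $(A\cup\RV)$-definable function $d$ such that $y$ belongs to
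\[
Y=\{y'\in K\mid d(y')+\rv^{-1}(\xi)\subset f^{-1}(y')\}.
\]
By (F2), $Y$ is infinite. Distinct fibres are disjoint, so $|d(y')-d(y'')|\geq|\xi|$ for distinct $y',y''\in Y$. Hence $d(Y)$ is infinite and contains no ball, contradicting (F3).

Exchange now follows from (F2). The set of $y$ with infinite fibre is definable by (F3) and contained in the small set $\cl(A)$, so it is finite.
\end{proof}

Definable Skolem functions need not exist. The next lemma supplies them on a ball, after adding parameters which create no algebraic point in that ball.

\begin{lem}[Curve selection]\label{lem:curve}
Let $D$ be a ball disjoint from $\cl(A)$, let $x\in D$, and let $Z\subset K^n$ be non-empty and $(Ax\cup\RV)$-definable. Then there are a small set $A'\supset A$ with $D\cap\cl(A')=\emptyset$ and an $(A'\cup\RV)$-definable map $\gamma\colon K\to K^n$ with $\gamma(x)\in Z$.
\end{lem}
\begin{proof}
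By (F2) it suffices to arrange that $Z$ has a point with coordinates in $\cl(A'x)$. Let $n=1$. If $Z$ meets $\cl(Ax)$, take $A'=A$. Otherwise, preparing $Z$ gives $c\in\cl(Ax)$ and $\xi\neq0$ such that $c+\rv^{-1}(\xi)\subset Z$. Since $\cl(Ax)$ is a field, it is disjoint from $\rv^{-1}(\xi)$. This says that $\rv(f(x))\neq\xi$ for all $(A\cup\RV)$-definable $f$. By (F1) the same holds at every $x'\in D$, so
\[
\rv^{-1}(\xi)\cap\cl(Ax')=\emptyset\qquad\text{for all }x'\in D.
\]
Choose $u\in\rv^{-1}(\xi)$ and put $A'=Au$. If some $x'\in D$ were in $\cl(Au)$, exchange would give $u\in\cl(Ax')$, which we have excluded. So $D\cap\cl(A')=\emptyset$, and $c+u\in Z\cap\cl(A'x)$.

For $n>1$, apply this to the first projection of $Z$, obtaining $A_1$ and a point $z_1\in\cl(A_1x)$. The fibre of $Z$ over $z_1$ is $(A_1x\cup\RV)$-definable by (F2), and we conclude by induction.
\end{proof}

\subsection{Reduction to one variable}
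For a proper non-zero ideal $I$ of $\cO_K$, consider the following property.
\begin{itemize}
\item[$(*_I)$] For every small $A$, if $\rv_I(x-c)=\rv_I(x'-c)$ for all $c\in\cl(A)$, then $\rv_I(f(x))=\rv_I(f(x'))$ for all $(A\cup\RV)$-definable $f\colon K\to K$.
\end{itemize}

\begin{prop}\label{prop:reduction}
Suppose that $I$ is definable over $\RV$ and satisfies $(*_I)$. Then every $(A\cup\RV\cup\RV_I)$-definable set $X\subset K$ is $I$-prepared by a finite $A$-definable set.
\end{prop}
\begin{proof}
Write $X=\{x\mid(x,y_0)\in W\}$, where $W\subset K\times K^n$ is $(A\cup\RV)$-definable and membership of $(x,y)$ in $W$ depends only on $x$ and the $\rv_I(y_i)$. If the conclusion fails, saturation gives $x\in X$ and $x'\notin X$ with $\rv_I(x-c)=\rv_I(x'-c)$ for all $c\in\cl(A)$. Put $r=|x-x'|$ and
\[
D=\{z\in K\mid x-x'\notin(z-x)I\}.
\]
Then $D$ is a ball disjoint from $\cl(A)$. It contains $B_{\leq r}(x)$ because $I$ is proper. The set
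\[
Z=\{y\in K^n\mid (x,y)\in W,\text{ and }(x'',y)\notin W\text{ for some }x''\in B_{\leq r}(x)\}
\]
contains $y_0$. Its definition uses $r$ but not $x'$, so it is $(Ax\cup\RV)$-definable. Take $A'$ and $\gamma$ from Lemma~\ref{lem:curve}, and take $x''\in B_{\leq r}(x)$ with $(x'',\gamma(x))\notin W$.

Both $x$ and $x''$ lie in $D$, and $(x,\gamma(x))\in W$. So $(x'',\gamma(x''))\in W$ by (F1). Moreover, each $c\in\cl(A')$ lies outside $D$. Hence $x-x''\in(c-x)I$, that is, $\rv_I(x-c)=\rv_I(x''-c)$. By $(*_I)$, corresponding coordinates of $\gamma(x)$ and $\gamma(x'')$ have the same image in $\RV_I$. Therefore $(x'',\gamma(x))\in W$, a contradiction.
\end{proof}

\begin{lem}\label{lem:star}
If $\cT$ is $1$-h-minimal, then $(*_I)$ holds for every $I$.
\end{lem}
\begin{proof}
Let $x,x',f$ be as in $(*_I)$, with $f(x)\neq f(x')$. By (F1) we have $\rv(f(x))=\rv(f(x'))\neq0$, so $\lambda=|f(x)-f(x')|/|f(x)|$ is less than $1$. The set $\{z\mid\rv_\lambda(f(z))=\rv_\lambda(f(x))\}$ contains $x$ but not $x'$, and it is definable over $A\cup\RV$ and one element of $\RV_\lambda$. Preparing it gives $c\in\cl(A)$ with $|x-x'|\geq\lambda|x-c|$. Since $x-x'\in(x-c)I$, we get $f(x)-f(x')\in f(x)I$.
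\end{proof}

\subsection{Some corollaries}
Power-bounded $T$-convex theories and V-minimal theories are $1$-h-minimal by \cite[Thm.\,6.3.4, Sec.\,6.4]{CHR}. We obtain the following.

\begin{cor}
Power-bounded $T$-convex theories and V-minimal theories are $\omega$-h-minimal.
\end{cor}

The loss of precision in Vermeulen's preparation by products of ideals also disappears. For a function defined with parameters from $\RV_{I_1},\ldots,\RV_{I_r}$, where $I_1\subset\cdots\subset I_r$, his theorem \cite[Thm.\,5.1.2]{V} gives precision $I_1I_{\ell+1}\cdots I_r$. We may now take $\ell=r$, which gives precision $I_1$.

In mixed characteristic there are two families of notions \cite[Sec.\,2.2]{CHRV}. For $\ell$-\hmix-minimality, one allows parameters from $\RV_{|n|}$ and asks for $|m|\lambda$-preparation for some integer $m\geq1$. For $\ell$-\hc-minimality, one asks that every non-trivial equicharacteristic zero coarsening of every model be $\ell$-h-minimal, once its valuation ring is added to the language.

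\begin{cor}\label{cor:mixed}
For a theory of valued fields of characteristic zero, the conditions of $\ell$-\hmix-minimality and $\ell$-\hc-minimality, for $1\leq\ell\leq\omega$, are all equivalent.
\end{cor}
\begin{proof}
By the main theorem of \cite[Sec.\,2.2]{CHRV}, $1$-\hmix-minimality and $1$-\hc-minimality are equivalent. Theorem~\ref{thm:main}, applied to each coarsening, shows that they imply $\omega$-\hc-minimality. For finite $\ell\geq1$, $\ell$-\hc-minimality implies $\ell$-\hmix-minimality by \cite[Cor.\,3.3.1]{V}. As a formula has finitely many parameters, this also covers $\ell=\omega$.
\end{proof}

\section{Definable functions under $0$-h-minimality}\label{sec:zero}

In this section we find the part of the Jacobian property which holds for $\ell=0$, and we give three applications.

\subsection{Slopes}

\begin{prop}\label{prop:slopes}
Let $\cT$ be $0$-h-minimal, let $f\colon K\to K$ be $(A\cup\RV)$-definable, and let $B$ be a ball disjoint from $\cl(A)$. There is a function $s$ with finite image in $\RV$ such that
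\[
\rv(\Delta f(x,y))=s(|x-y|)\qquad\text{for all distinct }x,y\in B.
\]
If $f$ is not constant on $B$, then $s$ does not vanish and $\gamma\mapsto|s(\gamma)|\gamma$ is strictly increasing.
\end{prop}

We call $s$ the \emph{slope function} of $f$ on $B$.

\begin{proof}
\textbf{Step 1.} We show that $\rv(f(x+h)-f(x))$ depends only on $\rv(h)$, for $x,x+h\in B$. Fix $x_0\in B$. By (F1), for all $\xi$ outside a finite set $\Xi\subset\RV$, the map $h\mapsto\rv(f(x_0+h)-f(x_0))$ has a constant value $\varphi(\xi)$ on $\rv^{-1}(\xi)$. For each such $\xi$ this is a property of the type of $x_0$ over $A\cup\RV$. So it holds at every point of $B$, with the same value $\varphi(\xi)$.

Given $h\ne0$, choose an integer $n\geq1$ with $\xi=\rv(h/n)\notin\Xi$. Then $f(x+h)-f(x)$ is the sum of the $n$ increments of $f$ along $x,x+h/n,\ldots,x+h$, each with leading term $\varphi(\xi)$. As the residue characteristic is zero, the sum has leading term $n\varphi(\xi)$. This proves the claim.

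Write $S(h)=\rv(\Delta f(x,x+h))$. The same summation, and the symmetry of $\Delta f$, give $S(nh)=S(h)$ for non-zero integers $n$. If $S(h)=0$ for some $h$, then $f$ has an infinite fibre meeting $B$. The corresponding value is in $\cl(A)$ by Lemma~\ref{lem:exchange}, and then $f$ is constant on $B$ by (F1) and (F2). Thus $f$ is constant or injective on $B$, and we may assume it is injective. If $0<|h'|<|h|$, then $f(x+h+h')-f(x)$ and $f(x+h)-f(x)$ have the same leading term. Taking their difference gives $|S(h')||h'|<|S(h)||h|$.

\textbf{Step 2.} We show that $S$ has finite image. For $\mu\in K$ put $g_\mu(z)=f(z)-\mu z$. By Step~1, $g_\mu$ is constant or injective on each ball disjoint from $\cl(A\mu)$. By compactness there is an $A$-definable family of finite sets $C_\mu$ with the following property: if $x\neq y$ and $g_\mu(x)=g_\mu(y)$, then either $g_\mu$ is constant on $B(x,y)$ or $B(x,y)$ meets $C_\mu$.

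Take distinct $x,y\in B$ and $\mu=\Delta f(x,y)$, so that $g_\mu(x)=g_\mu(y)$. In the first case $S(h)=\rv(\mu)$ for all sufficiently small $h$, which accounts for at most one value of $S$. In the second case $\mu$ lies in $M_c=\{\nu\mid c\in C_\nu\}$ for some $c\in B$. As $c\notin\cl(A)$, exchange gives $M_c\subset\cl(Ac)$, so the definable set $M_c$ is finite. By (F1), the finite set $\rv(M_c)$ is the same for all $c\in B$.

\textbf{Step 3.} We show that $S(h)=S(h')$ when $|h|=|h'|=\gamma$. Suppose first that $u$, $u'$ and $u-u'$ have norm $\gamma$, and that $S(u)=S(u')=\rv(\mu)$. Then
\[
|f(x+u)-f(x+u')-\mu(u-u')|<|\mu|\gamma,
\]
so $S(u-u')=\rv(\mu)$. Now put $u_n=h+nh'$. By Step~2 there are distinct positive integers $m,n$ with $|u_m|=|u_n|=\gamma$ and $S(u_m)=S(u_n)$. Apply the observation to $u_m-u_n=(m-n)h'$ and to $nu_m-mu_n=(n-m)h$. It gives $S(h')=S(u_n)=S(h)$.
\end{proof}

\subsection{A criterion for $0$-h-minimality}
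Consider the following condition, again for all models $K$, all $A\subset K\cup\RV$ and all $A$-definable $f\colon K\to K$.
\begin{itemize}
\item[(T0)] There is a finite $A$-definable set $C$ such that, on each ball disjoint from $C$, $\rv(\Delta f(x,y))$ depends only on $|x-y|$.
\end{itemize}

\begin{thm}\label{thm:criterion}
The theory $\cT$ is $0$-h-minimal if and only if it satisfies \textup{(T0)} and \textup{(D)}.
\end{thm}
\begin{proof}
Assume $0$-h-minimality. Then (D) holds by Lemma~\ref{lem:exchange}. If (T0) failed, saturation would give two pairs of points, in a ball disjoint from $\cl(A\cap K)$, contradicting Proposition~\ref{prop:slopes}.

For the converse we argue as in \cite[Lem.\,2.9.4]{CHR} and \cite[Lem.\,2.3.3]{V}. Let $f$ be the characteristic function of an $A$-definable set $X$, with $A\subset K\cup\RV$, and take $C$ from (T0). If a ball disjoint from $C$ contained $x\in X$ and $y\notin X$, then $\rv(f(2y-x)-f(y))=\rv(f(y)-f(x))=\rv(-1)$, which is impossible. So $C$ $1$-prepares $X$.

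To remove the parameters from $\RV$ one at a time, it suffices to show that a finite $A\xi$-definable set $C\subset K$, with $\xi\in\RV$, is algebraic over $A$. The coefficients of $\prod_{c\in C}(T-c)$ are values $g(\xi)$ of $A$-definable functions $g\colon\RV\to K$. By (D) applied to $g\circ\rv$, each such $g$ has finite image.
\end{proof}

\subsection{Coarsening the valuation}
For $\ell\geq1$, the analogue of the next theorem is \cite[Thm.\,3.1.1]{V}.

\begin{thm}\label{thm:coarsening}
In equicharacteristic zero, $0$-h-minimality is equivalent to $0$-\hc-minimality.
\end{thm}
\begin{proof}
Let $\cT$ be $0$-h-minimal and let $|\cdot|_c$ be a non-trivial coarsening on a model $K$, given by a convex subgroup $H$ of $\Gamma_K^\times$. We may assume $H\neq\{1\}$. Adding predicates on $\RV$ preserves $0$-h-minimality \cite[Thm.\,4.1.19]{CHR}. So we may assume that $H$ is $\emptyset$-definable and that $K$ is sufficiently saturated. Let $I$ be the maximal ideal of the coarser valuation ring. By Proposition~\ref{prop:reduction} it suffices to prove $(*_I)$.

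Let $x,x',f$ be as in $(*_I)$, with $f(x)\neq f(x')$, and put $r=|x-x'|$. The ball $B=\{z\mid|z-x|_c\leq|x'-x|_c\}$ is disjoint from $\cl(A)$. So $\rv\circ f$ is constant on $B$, and after scaling we may assume $|f|=1$ there. Let $\sigma_1,\ldots,\sigma_N$ be the norms of the slopes of $f$ on $B$. Choose $\gamma>1$ in $H$ which exceeds each $(\sigma_jr)^{-1}$ that belongs to $H$, and choose $z$ with $|z-x|=\gamma r$. Then $z\in B$ and $|z-x'|=\gamma r$, so for some $j$,
\[
|f(z)-f(x)|=|f(z)-f(x')|=\sigma_j\gamma r<1.
\]
By the choice of $\gamma$ we have $\sigma_jr\notin H$. Hence $\sigma_j\gamma r$ lies below all of $H$, and $f(x)-f(x')\in f(x)I$.
\end{proof}

\subsection{Valuations of rank one}

\begin{thm}\label{thm:rankone}
Suppose that $\Th(K)$ is $0$-h-minimal and that $\Gamma_K^\times$ has no definable convex subgroup other than $\{1\}$ and itself. Then $\Th(K)$ is $\omega$-h-minimal. In particular, this holds for every $0$-h-minimal structure on a valued field of rank one.
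\end{thm}
\begin{proof}
The hypothesis passes to elementary extensions, so let $K$ be sufficiently saturated. By Theorem~\ref{thm:main} and Lemma~\ref{lem:exchange}, it suffices to prove (T1$'$). If it fails, saturation gives an $(A\cup\RV)$-definable $f$ and a closed ball $B$ of radius $r$, disjoint from $\cl(A)$, on which the slope function $s$ of $f$ is not constant. Let $P$ be the set of $\delta\leq1$ in $\Gamma_K^\times$ such that
\[
s(\gamma')=s(\gamma)\qquad\text{whenever }\delta\gamma\leq\gamma'\leq\gamma\leq r.
\]
This set is definable, convex and closed under products, so $P\cup P^{-1}$ is a definable convex subgroup. It is proper, since $s$ is not constant. We reach a contradiction by finding $\delta<1$ in $P$.

\textbf{Case 1:} $\Gamma_K^\times$ is densely ordered. Let $\rv(\mu_1),\ldots,\rv(\mu_N)$ be the values of $s$. By saturation, $B$ lies in a strictly larger closed ball disjoint from $\cl(A)$. That ball contains at least $\kappa$ closed balls of radius $r$, so one of them, $B'$, is disjoint from $\cl(A\mu_1\ldots\mu_N)$. By Proposition~\ref{prop:slopes} on the larger ball, $f$ has slope function $s$ on $B'$ too. Let $s_i$ be the slope function of $f(z)-\mu_iz$ on $B'$.

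If $s(\gamma)=\rv(\mu_i)$ then $|s_i(\gamma)|<|\mu_i|$. As each $s_i$ has finite image, there is a single $\delta<1$ in $\Gamma_K^\times$ with $|s_i(\gamma)|\leq\delta|\mu_i|$ in all these cases. If moreover $\gamma'<\gamma$ and $s(\gamma')\neq s(\gamma)$, then $|s_i(\gamma')|\geq|\mu_i|$, and so
\[
|\mu_i|\gamma'\leq|s_i(\gamma')|\gamma'<|s_i(\gamma)|\gamma\leq\delta|\mu_i|\gamma .
\]
Thus $\delta\in P$.

\textbf{Case 2:} there is a largest $\delta<1$ in $\Gamma_K^\times$. Suppose that $s(\delta\gamma)\neq s(\gamma)=\rv(\mu)$, and put $g(z)=f(z)-\mu z$. Let $B_0\subset B$ be a closed ball of radius $\gamma$. If $x,y\in B_0$ are at distance $\gamma$, then $|g(x)-g(y)|\leq r_1:=\delta|\mu|\gamma$. Any two points of $B_0$ are at distance $\gamma$ from a third, so $g(B_0)$ lies in a closed ball $B_1$ of radius $r_1$.

Let $B'\subset B_0$ be a closed ball of radius $\delta\gamma$. For $x\in B'$ and $|h|=\delta\gamma$ we have $\rv(g(x+h)-g(x))=\nu\rv(h)$, where $\nu=s(\delta\gamma)-\rv(\mu)$ is a well-defined element of $\RV$ of norm at least $|\mu|$. The norm equals $|\mu|$, because $g(B')\subset B_1$. Hence $g(B')$ meets every open ball of radius $r_1$ in $B_1$. Being $1$-prepared by a finite set, it contains all but finitely many of them. The residue field is uncountable, so one such ball lies in $g(B')$ for infinitely many disjoint $B'$. This contradicts (D), and so $\delta\in P$.
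\end{proof}

\section{A $0$-h-minimal theory which is not $1$-h-minimal}\label{sec:example}

\subsection{The structure}
Let $T_e$ be the theory of the real field with $\exp$ restricted to $[-1,1]$. It is o-minimal and polynomially bounded, and the Hahn field $k_0=\RR((t_1^\QQ))$ is naturally a model \cite{DMM}. Let $V_0$ be the convex hull of $\RR$ in $k_0$, and put
\[
K_0=k_0((t_2)),\qquad \cO_c=k_0[[t_2]],\qquad\cM_c=t_2\cO_c,\qquad\cO=V_0+\cM_c .
\]
The valuation of interest is the rank two valuation with ring $\cO$. The index $c$ refers to its coarsening with ring $\cO_c$.

Let $\cL_\an$ be the language of the valued field $(K_0,\cO_c)$ with inversion and with its usual separated analytic structure over $\QQ[[t_2]]$ \cite{CL}. It has a symbol for each series in $\QQ[[t_2]]\langle X_1,\ldots,X_m\rangle[[Y_1,\ldots,Y_n]]$, evaluated on $\cO_c^m\times\cM_c^n$ and extended by zero. In particular it contains the function $\Exp(\varepsilon)=\sum_n\varepsilon^n/n!$ on $\cM_c$. Define
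\[
E(a+\varepsilon)=\exp(a)\Exp(2\varepsilon)\qquad\text{for }a\in[-1,1]\subset k_0,\ \varepsilon\in\cM_c,
\]
and $E=0$ elsewhere. Let $\cL$ consist of $\cL_\an$, a predicate for $\cO$, constants for the elements of $k_0$, and $E$.

\begin{thm}\label{thm:example}
With respect to $\cO$, the theory $\Th_\cL(K_0)$ is $0$-h-minimal but not $1$-h-minimal.
\end{thm}

The negative assertion is immediate. For rational $q\in(-1,1)$ we have
\[
\rv(\Delta E(q,q+t_1))=\rv(e^q),\qquad\rv(\Delta E(q,q+t_2))=\rv(2e^q).
\]
Given a finite set $C$, the ball $B_{<1}(q)$ is disjoint from $C$ for all but finitely many $q$. But in a $1$-h-minimal theory, $\rv(\Delta E)$ would be constant on each ball disjoint from some finite set \cite[Cor.\,3.2.7]{CHR}.

For the positive assertion, the idea is that the factor $2$ is invisible to algebraic relations between exponentials. A system which is non-singular for the equation $y'=y$ can be chosen non-singular for $y'=2y$ as well. Its solutions then lift from the residue field of $\cO_c$ to the valued field, and this allows a back-and-forth argument.

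\subsection{Setting and tools}
Let $K$ be a special elementary extension of $K_0$ whose cardinality has large cofinality $\kappa$. Then $K$, and the structures interpreted in it, are $\kappa$-saturated and strongly $\kappa$-homogeneous \cite[Sec.\,10.4]{H}. We keep the notation $\cO,\cO_c,\cM_c$ in $K$. Let $k$ be the residue field of $\cO_c$ and $x\mapsto\bar x$ the residue map. For a subfield $F$ of $K$, let $\bar F\subset k$ be its residue field. The field $k$ is a model of $T_e$, with $\exp(\bar x)=\overline{E(x)}$, and the image $V$ of $\cO$ is a $T_e$-convex valuation ring. We write $\dcl_e$ for definable closure in $k\models T_e$. A small subfield $k_1\supset k_0$ of $k$ is \emph{closed} if $\dcl_e(k_1)=k_1$.

Let $U$ be the convex hull of $\QQ$ in $k$. Using $\exp(a)=\exp(a/n)^n$, extend $\exp$ to a homomorphism $U\to k^\times$. In the same way extend $E$ to a homomorphism on $\{x\in\cO_c\mid\bar x\in U\}$. These extensions are definable on each set with bounded residues, and $E(x+\varepsilon)=E(x)\Exp(2\varepsilon)$ for $\varepsilon\in\cM_c$.

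For $P=(P_1,\ldots,P_n)$ in $k[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$, $a\in U^n$ and $\alpha\in\{1,2\}$, put
\[
J_\alpha P(a)=\det\Bigl(\frac{\partial P_i}{\partial X_j}+\alpha Y_j\frac{\partial P_i}{\partial Y_j}\Bigr)(a,\exp a).
\]
We use the following results.
\begin{itemize}
\item[(R1)] Let $P\in\cO_c[X,Y]^n$ and $a\in U^n$ satisfy $\bar P(a,\exp a)=0$ and $J_2\bar P(a)\neq0$. Then there is a unique $x\in\cO_c^n$ with $\bar x=a$ and $P(x,E(x))=0$. In $K_0$ this is Hensel's lemma for power series, and it transfers to $K$.
\item[(R2)] The $\cL_\an$-theory of $K$ is $\omega$-h-minimal with respect to $\cO_c$ \cite[Thm.\,6.2.1]{CHR}. Every $\cL_\an$-formula in field variables $x$ and $\RV_c$-variables $\xi$ is equivalent to a formula about $\xi$ and finitely many $\rv_c(u(x))$, with $u$ a term, in the pure structure $\RV_c$ \cite[Thm.\,6.3.7]{CL}. This structure is given by multiplication, partial addition and comparison of norms.
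\item[(R3)] The structure $(k,\exp|_{[-1,1]},V)$ is $1$-h-minimal \cite[Thm.\,6.3.4]{CHR}. Every closed subfield is an elementary substructure of it, by the model completeness theorem of \cite[Sec.\,3]{DL}.
\item[(R4)] Let $S\subset k$ be a subfield and $b\in\dcl_e(S)$. Then $b$ is a coordinate of a non-singular zero $z\in k^n$ of a system of $n$ equations $Q_i(z,u,\exp u)=0$, where $u_j=(1+z_j^2)^{-1}$ and the $Q_i$ are polynomials over $S$. See \cite[Thm.\,4.2]{JW}, or the model completeness of $T_e$ and Theorem~5.1 in \cite{W}.
\item[(R5)] Let $D$ be a derivation of a field of characteristic zero, with constant field $C$. Let $n\geq1$, let $a_1,\ldots,a_n$ be $\QQ$-linearly independent modulo $C$, and let $b_i\neq0$ satisfy $Db_i=b_iDa_i$. Then $\trdeg(C(a,b)/C)\geq n+1$ \cite[Thm.\,3]{Ax}.
\end{itemize}

\subsection{Exponential sections}
A \emph{section} of a subfield $k_1\subset k$ is a field embedding $\iota\colon k_1\to\cO_c$ with $\overline{\iota(a)}=a$. By Hensel's lemma, a section extends uniquely to any algebraic extension of $k_1$ in $k$. A section of a closed field $k_1$ is \emph{exponential} if it is the identity on $k_0$ and $E(\iota(a))=\iota(\exp a)$ for all $a\in U\cap k_1$. For example, the inclusion $k_0\to K$ is exponential.

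\begin{lem}\label{lem:section}
Let $\iota$ be an exponential section of a closed field $k_1$, and let $x\in\cO_c$ have residue $y\notin k_1$. Then $\iota$ extends to an exponential section of $k_2=\dcl_e(k_1y)$ which sends $y$ to $x$ and has image in $\acl_\cL(\iota(k_1)x)$.
\end{lem}
\begin{proof}
Replacing $x$ by $x^{-1}$ if necessary, assume $y\in U$. Put $S=k_1(y)$ and $U_i=U\cap k_i$. As $y$ is transcendental over $k_1$, we can extend $\iota$ to a section of $S$ by $\iota(y)=x$.

Consider the $\QQ$-vector spaces $W$ with $U_1+\QQ y\subset W\subset U_2$ and $\dim W/U_1<\infty$. Let $L_W\subset k_2$ be the relative algebraic closure of $k_1(W,\exp W)$ in $k$. For $a\in W$ and $\alpha\in\{1,2\}$, define
\[
\omega_\alpha(a)=\frac{d\exp a}{\exp a}-\alpha\,da\in\Omega_{L_W/S}.
\]
This is $\QQ$-linear in $a$ and vanishes on $U_1$. Call $W$ \emph{full} if $\omega_1(W)$ spans $\Omega_{L_W/S}$ over $L_W$.

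\textbf{Step 1.} The full spaces form a directed family with union $U_2$. Indeed, the sum of two full spaces is full, since $L_{W+W'}$ is algebraic over $L_WL_{W'}$. Given $b\in U_2$, take $z$ and $u$ from (R4). By o-minimality there are finitely many non-singular zeros, so $z\in k_2^n$. Let $W$ be spanned by $U_1$, $y$, $b$ and the $u_j$. Then $z\in L_W^n$. An $S$-derivation of $L_W$ which annihilates $\omega_1(W)$ kills $z$, by the chain rule and non-singularity. It therefore kills $W$ and $\exp W$, and is zero. So $W$ is full.

\textbf{Step 2.} Let $W$ be full and $n=\dim W/U_1$. We claim that $\trdeg(L_W/S)=n$ and that $\omega_2(W)$ also spans $\Omega_{L_W/S}$.

Every element of $k_2$ is $f(y)$ for a function $f$ which is $T_e$-definable over $k_1$. By o-minimality, $\partial(f(y))=f'(y)$ defines a derivation of $k_2$ with constant field $k_1$. It satisfies $\partial\exp a=\exp(a)\,\partial a$ on $U_2$. So (R5) gives, for every space $W'$ as above,
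\begin{equation}\label{eq:ax}
\trdeg(k_1(W',\exp W')/k_1)\geq\dim W'/U_1+1.
\end{equation}
Fullness gives $\trdeg(L_W/S)\leq n$, so $\trdeg(L_W/k_1)=n+1$.

If $\omega_2(W)$ does not span, there is a non-zero $S$-derivation $D$ of $L_W$ with $D\exp a=2\exp(a)Da$ for all $a\in W$. Let $C$ be its constant field, $W'=W\cap C$ and $m=\dim W'/U_1$. Then $y\in W'$ and $\exp W'\subset C$, and $m<n$ because $D\neq0$. By \eqref{eq:ax} we have $\trdeg(C/k_1)\geq m+1$. Applying (R5) to the pairs $(2a,\exp a)$, with $a$ in a basis of $W$ modulo $W'$, gives $\trdeg(L_W/C)\geq n-m+1$. The sum is at least $n+2$, a contradiction.

\textbf{Step 3.} We extend $\iota$ to $L_W$, for $W$ full. Let $a=(a_1,\ldots,a_n)$ be a basis of $W$ modulo $U_1$, and let $\mathfrak p\subset S[X,Y]$ be the ideal of $(a,\exp a)$. It has height $n$ by Step~2. Choose $P_1,\ldots,P_n\in\mathfrak p$ generating the maximal ideal of the regular local ring $S[X,Y]_{\mathfrak p}$. The space $\Omega_{L_W/S}$ is presented by generators $dX_j,dY_j$ and relations $dP_i$. Hence $\omega_\alpha(W)$ spans it exactly when $J_\alpha P(a)\neq0$. So both $J_1P(a)$ and $J_2P(a)$ are non-zero.

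By (R1) there is a unique lift $\tilde a$ of $a$ with $P^\iota(\tilde a,E(\tilde a))=0$, where $P^\iota$ is obtained by applying $\iota$ to the coefficients. For $Q\in\mathfrak p$ there is $R\notin\mathfrak p$ with $RQ\in(P_1,\ldots,P_n)$. As $R^\iota(\tilde a,E(\tilde a))$ has non-zero residue, we get $Q^\iota(\tilde a,E(\tilde a))=0$. Thus $(a,\exp a)\mapsto(\tilde a,E(\tilde a))$ extends $\iota$ to a section of $S(a,\exp a)$, and then to a section $\iota_W$ of $L_W$.

The homomorphism $w\mapsto E(\iota_W(w))/\iota_W(\exp w)$ from $W$ to the torsion-free group $1+\cM_c$ is trivial on $U_1$ and on the $a_j$. So it is trivial. By the uniqueness of $\tilde a$, no other section of $L_W$ extending $\iota$ has this property. Hence the $\iota_W$ are compatible. Each element of $k_2$ lies in $U_2$ or has its inverse there, so by Step~1 they combine to an exponential section of $k_2$.

\textbf{Step 4.} It remains to see that $\tilde a$ is $\cL$-algebraic over $\iota(k_1)x$. Choose an integer $N$ with $a\in(-N,N)^n$. The set of $z\in\cO_c^n$ with
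\[
\bar z\in(-N,N)^n,\qquad P^\iota(z,E(z))=0,\qquad J_1P(\bar z)\,J_2P(\bar z)\neq0
\]
is definable over $\iota(k_1)x$ and contains $\tilde a$. The residues of its points are non-singular zeros of $P(X,\exp X)$, so they are finite in number by o-minimality. Each has only one lift in the set, by (R1).
\end{proof}

\begin{cor}\label{cor:section}
Let $A\subset K$ be small and $F=\acl_\cL(A)\cap K$. Then $\bar F$ is closed and has an exponential section with image in $F$.
\end{cor}
\begin{proof}
Among the exponential sections with image in $F$, take a maximal one. By Lemma~\ref{lem:section} its domain is all of $\bar F$.
\end{proof}

\subsection{A back-and-forth system}
Write $\cl_\an$ for the operator $\cl$ of the $\cL_\an$-structure $K$. By (R2), it satisfies (F2) and exchange, with $\RV_c$ in place of $\RV$. A $\cl_\an$-closed set is a field closed under $\cL_\an$-terms. By Hensel's lemma, its residue field is relatively algebraically closed in $k$.

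Let $G=\RV_c\setminus\{0\}$, a group containing $k^\times$. Let $\rho$ be a field automorphism of $k$. A \emph{lift} of $\rho$ is a map
\[
\tau\colon\RV_c\to\RV_c,\qquad\tau(0)=0,\qquad\tau(g)=\chi(g)g\ \text{ for }g\in G,
\]
where $\chi\colon G\to k^{>0}$ is a homomorphism with $\chi(a)=\rho(a)/a$ on $k^\times$. A lift induces $\rho$ on $k$ and the identity on $G/k^\times$. So it is an automorphism of the pure structure $\RV_c$, and its inverse is a lift of $\rho^{-1}$. Since $k^{>0}$ is divisible, if $\rho$ fixes $\bar F$ pointwise for a subfield $F\subset K$, then it has a lift fixing $\rv_c(F)$ pointwise.

Call a map $\sigma$ between small subsets of $K$ \emph{$\tau$-elementary} if $\sigma\cup\tau$ is $\cL_\an$-elementary.

\begin{lem}\label{lem:extend}
Let $\tau$ be a lift of a field automorphism of $k$, and let $F=\cl_\an(F)$ be small.
\begin{enumerate}
\item If $\tau$ fixes $\rv_c(F)$ pointwise, then the identity of $F$ is $\tau$-elementary.
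\item A $\tau$-elementary bijection extends uniquely to a $\tau$-elementary bijection between the $\cl_\an$-closures of its domain and image.
\item Let $\sigma$ be $\tau$-elementary with domain $F$, and let $x\in K$. There is $x'\in K$ with $\tau(\rv_c(x-d))=\rv_c(x'-\sigma d)$ for all $d\in F$. For any such $x'$, extending $\sigma$ by $x\mapsto x'$ gives a $\tau$-elementary map.
\item If $x\in\cO_c$ and $\bar x\notin\bar F$, then the residue field of $\cl_\an(Fx)$ is algebraic over $\bar F(\bar x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the quantifier elimination in (R2), and (2) from (F2).

In (3), any finitely many of the conditions on $x'$ can be met because $\sigma\cup\tau$ is elementary, so $x'$ exists by saturation. Let $\phi$ be an $\cL_\an$-formula over $F\cup\RV_c$ satisfied by $x$. By preparation there are $d_i\in F$, finite in number, such that with $\zeta_i=\rv_c(x-d_i)$ we have
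\[
\forall z\ \Bigl(\bigwedge_i\rv_c(z-d_i)=\zeta_i\ \rightarrow\ \phi(z)\Bigr).
\]
Applying $\sigma\cup\tau$ to this sentence shows that $x'$ satisfies the image of $\phi$.

For (4), suppose that $z\in\cl_\an(Fx)\cap\cO_c$ has residue transcendental over $\bar F(\bar x)$. The orbit of $\bar z$ under the automorphisms $\rho$ of the real closed field $k$ over $\bar F(\bar x)$ is then infinite. Lift such a $\rho$ to a map $\tau'$ fixing $\rv_c(F)$. For $d\in F$, the element $\rv_c(x-d)$ is $\bar x-\bar d$ if $d\in\cO_c$, and $\rv_c(-d)$ otherwise. So $\tau'$ fixes it. By (1) and (3), the identity of $Fx$ is $\tau'$-elementary. Hence $\rho(\bar z)$ and $\bar z$ have the same $\cL_\an$-type over $Fx$. This is impossible, as that type is algebraic.
\end{proof}

Call $\tau$ \emph{admissible} if it lifts an automorphism $\rho$ of $(k,\exp|_{[-1,1]},V)$ over $k_0$. For admissible $\tau$, let $\cI_\tau$ be the set of $\tau$-elementary bijections $\sigma\colon F\to F'$ between small $\cl_\an$-closed fields with the following property: $\bar F$ is closed and has an exponential section $\iota\colon\bar F\to F$, for which $\iota'=\sigma\iota\rho^{-1}$ is an exponential section of $\bar F'=\rho(\bar F)$.

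\begin{lem}\label{lem:bf}
Let $\sigma\in\cI_\tau$ and let $x,x'$ be as in Lemma~\ref{lem:extend}(3). Then $\sigma$ has an extension in $\cI_\tau$ sending $x$ to $x'$. All members of $\cI_\tau$ are $\cL$-elementary.
\end{lem}
\begin{proof}
Extend $\sigma$ to a $\tau$-elementary map $\sigma_1$ on $F_1=\cl_\an(Fx)$ with $\sigma_1(x)=x'$. If $\bar F_1=\bar F$, then $\sigma_1\in\cI_\tau$. Otherwise choose $x_0\in F_1\cap\cO_c$ with residue $y\notin\bar F$. By exchange, $F_1=\cl_\an(Fx_0)$. Put $k_2=\dcl_e(\bar Fy)$. By Lemma~\ref{lem:section}, extend $\iota$ and $\iota'$ to exponential sections of $k_2$ and $\rho(k_2)$ such that $\iota(y)=x_0$ and $\iota'(\rho y)=\sigma_1(x_0)$.

Call a $\tau$-elementary extension $\sigma_2$ of $\sigma$, with $\cl_\an$-closed domain $F_2$, \emph{good} if
\[
\bar F_2\subset k_2,\qquad\iota(\bar F_2)\subset F_2,\qquad\sigma_2\iota=\iota'\rho\ \text{ on }\bar F_2 .
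\]
The map $\sigma$ is good. Let $\sigma_2$ be good and $a\in k_2\setminus\bar F_2$. For $d\in F_2$, the element $\rv_c(\iota a-d)$ is $a-\bar d$ if $d\in\cO_c$, and $\rv_c(-d)$ otherwise. So $\tau$ sends it to $\rv_c(\iota'\rho a-\sigma_2d)$. By Lemma~\ref{lem:extend}, $\sigma_2$ extends to a $\tau$-elementary map $\sigma_3$ on $F_3=\cl_\an(F_2\cup\{\iota a\})$ with $\sigma_3(\iota a)=\iota'\rho a$, and $\bar F_3$ is algebraic over $\bar F_2(a)$. It follows that $\bar F_3\subset k_2$ and $\iota(\bar F_3)\subset F_3$. The sections $\sigma_3\iota\rho^{-1}$ and $\iota'$ agree on $\rho(\bar F_2(a))$, and hence on its algebraic extension $\rho(\bar F_3)$. So $\sigma_3$ is good.

Apply this step first to $\sigma$ and $a=y$. The result is $\sigma_1$, by Lemma~\ref{lem:extend}(2). Continue, taking unions at limit stages, until the residue field is $k_2$. The resulting map lies in $\cI_\tau$ and sends $x$ to $x'$.

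The inverse of a member of $\cI_\tau$ lies in $\cI_{\tau^{-1}}$, so $\cI_\tau$ has the back-and-forth property. It remains to check that each $\sigma\in\cI_\tau$ is an isomorphism of $\cL$-substructures. It preserves $\cO$ because $\rho$ preserves $V$, and it fixes $k_0$ because $\iota$, $\iota'$ and $\rho$ do. For $z\in F\cap\cO_c$ with $\bar z\in[-1,1]$ we have
\[
E(z)=\iota(\exp\bar z)\Exp(2(z-\iota\bar z)).
\]
So $E(z)\in F$, and the same formula for $\iota'$ gives $\sigma(E(z))=E(\sigma z)$.
\end{proof}

\subsection{Proof of $0$-h-minimality}
Let $\Lambda=1+\mathfrak m_V\subset k^{>0}$, where $\mathfrak m_V$ is the maximal ideal of $V$. This group is divisible. The leading term structure of $\cO$ is $\RV=G/\Lambda\cup\{0\}$, and that of $(k,V)$ is $k^\times/\Lambda\cup\{0\}$. An admissible $\tau$ preserves $\Lambda$, so it acts on $\RV$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
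Let $A\subset K$ be finite, let $\eta$ be a finite tuple in $G/\Lambda$, and put $F=\acl_\cL(A)\cap K$. Suppose that $\rv(x-d)=\rv(x'-d)$ for all $d\in F$. By saturation, it suffices to show that $x$ and $x'$ have the same $\cL$-type over $A\eta$.

Put $H=\rv_c(F^\times)$. We will find an admissible $\tau$ which fixes $H$ pointwise, fixes $\eta$, and satisfies
\begin{equation}\label{eq:goal}
\tau(\rv_c(x-d))=\rv_c(x'-d)\qquad\text{for all }d\in F.
\end{equation}
This is enough. Indeed, the identity of $F$ then lies in $\cI_\tau$, by Corollary~\ref{cor:section} and Lemma~\ref{lem:extend}(1). By Lemma~\ref{lem:bf}, it extends to an $\cL$-elementary $\sigma\in\cI_\tau$ which sends $x$ to $x'$ and is defined at representatives of $\eta$ in $K$. As $\sigma$ acts on leading terms through $\tau$, it fixes $\eta$.

If $\rv_c(x-d)=\rv_c(x'-d)$ for all $d\in F$, take $\tau$ to be the identity. Otherwise, after translating by an element of $F$, we may assume that $g=\rv_c(x)$ and $g'=\rv_c(x')$ are distinct. Since $\rv(x)=\rv(x')$, we have $g'=\theta g$ with $\theta\in\Lambda$. Neither $g$ nor $g'$ is in $H$. For instance, if $g=\rv_c(d)$ with $d\in F$, then $|x-d|_c<|x'-d|_c$, contrary to $\rv(x-d)=\rv(x'-d)$. Hence, for $d\in F$, the elements $\rv_c(x-d)$ and $\rv_c(x'-d)$ are the well-defined differences $g-\rv_c(d)$ and $g'-\rv_c(d)$. So \eqref{eq:goal} holds as soon as $\tau$ fixes $H$ and $\tau(g)=g'$.

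\textbf{Case 1:} $g\notin k^\times H$. Then $g$ has infinite order modulo $k^\times H$. Indeed, suppose that $|x|_c^n=|d|_c$ with $d\in F$ and $n\geq1$. As $k$ is real closed, Hensel's lemma shows that $d$ or $-d$ has an $n$-th root in $K$. This root lies in $F$ and has norm $|x|_c$, which gives $g\in k^\times H$. By divisibility of $\Lambda$, there is therefore a homomorphism $\chi\colon G\to\Lambda$ which is trivial on $k^\times H$ and has $\chi(g)=\theta$. The corresponding lift $\tau$ of the identity acts trivially on $\RV$, and is as required.

\textbf{Case 2:} $g\in k^\times H$. After scaling by an element of $F$, we have $g=\bar x$ and $g'=\bar x'$, both outside $\bar F$. The hypothesis on $x,x'$ shows that $\bar x-a$ and $\bar x'-a$ are congruent modulo $\Lambda$ for all $a\in\bar F$. By Corollary~\ref{cor:section} and (R3), $\bar F$ is an elementary substructure of the $0$-h-minimal structure $(k,\exp|_{[-1,1]},V)$. By (F1) for this structure, $\bar x$ and $\bar x'$ have the same type over $\bar F\cup k^\times/\Lambda$.

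Let $H'\subset G$ be the small group generated by $H$ and representatives of $\eta$. By homogeneity, there is an automorphism $\rho$ of $(k,\exp|_{[-1,1]},V)$ over $\bar F$ which sends $\bar x$ to $\bar x'$ and fixes each element of $H'\cap k^\times$ modulo $\Lambda$. Define $\chi$ on $k^\times H$ by $\chi(ah)=\rho(a)/a$. This is well defined because $H\cap k^\times=\bar F^\times$. It maps
\[
H'\cap k^\times H=(H'\cap k^\times)H
\]
into $\Lambda$. Extend this restriction to a homomorphism $H'\to\Lambda$. Together with $\chi$ it gives a homomorphism $k^\times H'\to k^{>0}$, which we extend to $G$. The resulting lift $\tau$ of $\rho$ is admissible, fixes $H$ and $\eta$, and sends $g$ to $g'$.
\end{proof}

By Theorem~\ref{thm:coarsening} the example is also $0$-\hc-minimal. So that condition does not imply the Jacobian property either.

\section{Some further questions}\label{sec:questions}

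\subsection{The lowest level}
The results of Section~\ref{sec:zero} are proved only in equicharacteristic zero, and our example has equicharacteristic zero.

\begin{question}
In mixed characteristic, are $0$-\hmix-minimality and $0$-\hc-minimality equivalent? Is every $0$-\hmix-minimal structure on $\QQ_p$ already $1$-h-minimal?
\end{question}

The function $E$ is differentiable on its domain, because its slope changes only once. Proposition~\ref{prop:slopes} bounds the number of values of a slope function, but not the number of changes between them.

\begin{question}
Is every definable function $K\to K$ in a $0$-h-minimal theory differentiable outside a finite set?
\end{question}

\end{document}
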